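\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The optimal convergence exponent in the one-dimensional universal robust limit theorem, and improved rates in all dimensions}
\author{Claude}
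\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We study the probabilistic scheme of Jiang, Hu and Liang for fully nonlinear PIDEs with uncertain diffusion, drift and $\alpha$-stable jumps. Their convergence exponent is always below $1/10$. For scalar components with two-sided jumps and arbitrary dependence, we prove that the optimal exponent is
\[
\min\Big\{\frac{\alpha+2}{7\alpha+12},\ \frac{2-\alpha}{2\alpha},\ q_0\Big\}
\qquad\text{for every }\alpha\in(1,2),
\]
where $q_0$ is the order of consistency of the jumps. The upper and lower bounds differ by a power of the logarithm. In particular, dependence can make the joint limit theorem polynomially slower than all of its marginal versions. We also improve the exponent in every dimension, with no non-degeneracy condition.
\newline

\textbf{MSC-classification} 60F05, 65M15, 60H30, 45K05.

\section{Introduction}

Under a sublinear expectation \cite{Peng}, a limit theorem for normalized sums is also a convergence theorem for a monotone scheme. This paper concerns the speed of convergence for the equation
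\begin{equation}\label{PIDE}
\partial_tu-G\big(D_yu,D_x^2u,u(t,x,y,z+\cdot)\big)=0,\qquad u(0,\cdot)=\phi,
\end{equation}
on $[0,1]\times\R^{3d}$, where
\[
G(p,A,\varphi)=\sup_{(F_\mu,q,Q)\in\Theta}\Big\{\int\delta_\lambda\varphi(0)F_\mu(d\lambda)+\langle p,q\rangle+\frac12\tr[AQ]\Big\}.
\]
Here $\delta_\lambda\varphi(0)=\varphi(\lambda)-\varphi(0)-\langle D\varphi(0),\lambda\rangle$ and $Q\ge0$. In polar coordinates $F_\mu=\mu(de)\,r^{-1-\alpha}dr$, with $\alpha\in(1,2)$ and $\mu$ a finite measure on the unit sphere $S$.

Given an $\R^{3d}$-valued random variable $(X,Y,Z)$ under a sublinear expectation $\hE$, the scheme with step $h$ is
\begin{equation}\label{scheme}
u_h(t,\cdot)=\cT^{\lfloor t/h\rfloor}\phi,\qquad
\cT f(x,y,z)=\hE\big[f(x+h^{1/2}X,\,y+hY,\,z+h^{1/\alpha}Z)\big].
\end{equation}
The convergence $u_{1/n}(1,0)\to u(1,0)$ is the universal robust limit theorem of Hu, Jiang, Liang and Peng \cite{HJLP}. It contains Peng's central limit theorem and the stable limit theorem of Bayraktar and Munk \cite{BM}.

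Several rates are known for the separate components. With three moments and possibly degenerate variance, the central limit theorem holds with exponent $1/6$; see Krylov \cite{Kr20}, and also \cite{BJKL,HL}. In the non-degenerate scalar case, Song \cite{Song} recently obtained the rate $n^{-1/2}\log n$. For the stable theorem, \cite{HJL,J} lead to the exponent $\min\{\frac{2-\alpha}{2\alpha},\frac{q_0}2\}$. The only joint rate we know of is due to Jiang, Hu and Liang \cite[Theorems 2.8 and 4.4]{JHL}, whose error bound gives the exponent
\begin{equation}\label{old}
\Gamma_0=\min\Big\{\frac{4\delta-3\alpha}{2\alpha(2\delta+3)},\ \frac{2-\alpha}{2\alpha},\ \frac{q_0}2\Big\}<\frac1{4\alpha+6}.
\end{equation}
Here $\delta<\alpha$ is the order of a finite moment of $Z$.

We replace $\Gamma_0$ by
\begin{equation}\label{new}
\begin{aligned}
\Gamma_1&=\min\Big\{\frac{\alpha+2}{7\alpha+12},\ \frac{2-\alpha}{2\alpha},\ q_0\Big\}&&\text{for $d=1$ and two-sided jumps},\\
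\Gamma_2&=\min\Big\{\frac1{\alpha+6},\ \frac{2-\alpha}{2\alpha+3(2-\alpha)^2},\ \frac{q_0}2\Big\}&&\text{in general},
\end{aligned}
\end{equation}
and we show that $\Gamma_1$ is optimal. The first line covers the tail conditions under which \cite{JHL} computes \eqref{old}, and it allows arbitrary dependence between $X,Y,Z$.

The proof starts from Krylov's regularization \cite{Kr97}, as does that of \cite{JHL}. We then subtract from the regularized solution convex functions of its derivatives, at many scales. This produces a positive term which absorbs the mixed $(x,z)$ consistency error. The use of convex functions of derivatives goes back to Bernstein's method (see \cite{CDV} for nonlocal equations), and related energy estimates appear in Evans's adjoint method \cite{Ev}. For the lower bound we build an uncertainty set which forces the drift to record the small jumps of the stable component.

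Section 2 states the results and Section 3 proves the upper bounds. Section 4 gives examples and proves optimality. Section 5 lists what remains open.

\section{Preliminaries and main results}

\subsection{Assumptions}

We use the terminology of \cite{Peng}. For $\varphi\in C_b^3$, put
\[
[\varphi]_1=\sup_{\lambda\ne0}\frac{|D\varphi(\lambda)-D\varphi(0)|}{|\lambda|\wedge1},\qquad
[\varphi]_2=\|D\varphi\|_\infty+\|D^2\varphi\|_\infty,
\]
so that $[\varphi]_1\le2[\varphi]_2$. Fix $K\ge1$ and $q_0>0$.

\begin{assumption}\label{A2}
(i) $\hE[\pm X]=\hE[\pm Z]=0$, $\hE[|X|^3]+\hE[|Y|^2]\le K$, and $\hE[|Z|^\delta]<\infty$ for some $\delta>1$. Also $\mu(S)+|q|+|Q|\le K$ on $\Theta$.

(ii) For all $s\in(0,1]$, $p\in\R^d$, symmetric $A$ and $\varphi\in C_b^3(\R^d)$,
\[
\Big|\hE\Big[\frac{\varphi(s^{1/\alpha}Z)-\varphi(0)}s+\langle p,Y\rangle+\frac12\langle AX,X\rangle\Big]-G(p,A,\varphi)\Big|\le Ks^{q_0}[\varphi]_2 .
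\]
\end{assumption}

Part (ii) is the consistency condition of \cite[Assumption 2.6]{JHL}, with a modulus of the form used in \cite[Section 4]{JHL}.

\begin{assumption}\label{A1}
We have $d=1$, Assumption \ref{A2} holds with $[\varphi]_1$ in place of $[\varphi]_2$, and $\mu\{1\},\mu\{-1\}\ge1/K$ on $\Theta$.
\end{assumption}

Section \ref{tails} derives Assumption \ref{A1} from conditions (H1)--(H2) of \cite{JHL}. The assumption forces $q_0\le\frac{2-\alpha}\alpha$. To see this, test it with $\varphi(\lambda)=\lambda^2\chi(\lambda/r)$, where $\chi$ is a cutoff and $r$ is a small multiple of $s^{1/\alpha}$.

\subsection{Main results}

Let $\mathrm{BL}_1$ be the set of functions on $\R^{3d}$ whose supremum norm and Lipschitz constant are at most one. By homogeneity it is enough to treat such data.

\begin{theorem}\label{main}
Let $\Gamma=\Gamma_1$ under Assumption \ref{A1}, and $\Gamma=\Gamma_2$ under Assumption \ref{A2}. There is $C=C(\alpha,d,q_0,K)$ such that, for all $\phi\in\mathrm{BL}_1$ and $h\in(0,1/3]$,
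\[
|u-u_h|\le Ch^{\Gamma}\big(\log(1/h)\big)^C\qquad\text{in }[0,1]\times\R^{3d}.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $\alpha\in(1,2)$ and $0<q_0\le\frac{2-\alpha}\alpha$. There are $K,c>0$ with the following property. For every large $n$, some model satisfying Assumption \ref{A1} and some $\phi\in\mathrm{BL}_1$ have
\[
|u(1,0)-u_{1/n}(1,0)|\ge c\,n^{-\Gamma_1}.
\]
\end{theorem}

\begin{remark}
Always $\Gamma_1\ge\Gamma_0$. The estimate of $R_{21}$ in \cite[Lemma 3.2]{JHL} raises a supremum bound to the power $\frac32-\delta$, so that argument requires $\delta\le\frac32$. For such $\delta$ we have $\Gamma_1>\Gamma_0$ and $\Gamma_2\ge\Gamma_0$, and the latter is strict unless $\Gamma_0=q_0/2$. For the particular model of \cite[Section 4]{JHL}, Remark \ref{indep} gives the exponent $\min\{\frac16,q_0\}$, which exceeds \eqref{old} for all parameters.
\end{remark}

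\subsection{Convergence rate of the universal robust limit theorem}

Let $S_n^1,S_n^2,S_n^3$ be the partial sums of an i.i.d.\ sequence distributed as $(X,Y,Z)$. Let $(\xi_t,\eta_t,\zeta_t)$ be the limiting nonlinear L\'evy process under $\tilde{\mathbb E}$. The two expectations below equal $u_{1/n}(1,0)$ and $u(1,0)$, so the preceding theorems give the following.

\begin{theorem}
With $\Gamma$ and $C$ as in Theorem \ref{main}, for $n\ge3$,
\[
\sup_{\phi\in\mathrm{BL}_1}\Big|\hE\Big[\phi\Big(\frac{S_n^1}{\sqrt n},\frac{S_n^2}n,\frac{S_n^3}{n^{1/\alpha}}\Big)\Big]-\tilde{\mathbb E}[\phi(\xi_1,\eta_1,\zeta_1)]\Big|\le Cn^{-\Gamma}(\log n)^C.
\]
Under Assumption \ref{A1}, no bound of this form holds with an exponent larger than $\Gamma_1$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We call Assumption \ref{A1} \emph{Case 1} and Assumption \ref{A2} \emph{Case 2}, and write $[\cdot]$ for the corresponding seminorm. We may take $h$ small. Put $L=\lceil\log(1/h)\rceil$. We write $A\lesssim B$ for $A\le CB$, and $A\lessapprox B$ for $A\le CL^CB$, where $C=C(\alpha,d,q_0,K)$. Further,
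\[
w=(x,y,z),\quad a=h^{1/2}X,\quad b=h^{1/\alpha}Z,\quad \xi=(a,hY,b),
\]
and $\Delta_\lambda f(w)=f(x,y,z+\lambda)-f(w)$.

We first join the scheme to the PIDE by a chain of equations. We then regularize their solutions and prove a pointwise consistency estimate. Finally we compare neighbours in the chain.

\subsection{The approximation scheme and its properties}

Replace $\Theta$ by its closed convex hull, using the weak topology for $\mu$. This makes $\Theta$ compact and affects neither $G$ nor the assumptions.

\begin{lemma}\label{match}
There is a compact set $\Pi$ of pairs $\pi=(P,(F_\mu,q,Q))$, consisting of a law of $(X,Y,Z)$ and an element of $\Theta$, with the following properties. The suprema over $\Pi$ reproduce $\hE[f(X,Y,Z)]$, for bounded Lipschitz $f$, and $G$. Each $P$ satisfies the moment conditions of Assumption \ref{A2}(i), and
\begin{gather}
q=E_PY,\qquad Q=E_P[XX^\top],\qquad P(|b|>r)\lesssim hr^{-\alpha}\quad(r>0),\label{tail}\\
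\Big|h^{-1}E_P[\varphi(b)-\varphi(0)]-\int\delta_\lambda\varphi(0)F_\mu(d\lambda)\Big|\le Kh^{q_0}[\varphi]\qquad(\varphi\in C_b^3).\label{jump}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of laws dominated by $\hE$ on bounded Lipschitz functions. By the moment bounds, $\mathcal P$ is convex and weakly compact and represents $\hE$ \cite[Chapter 1]{Peng}. By truncation, the representation extends to $\pm X$, $\pm Z$ and the functions in Assumption \ref{A2}(ii), and their expectations are continuous in $P$. The tail bound follows from (ii) with $p=0$, $A=0$ and a fixed $\varphi\ge0$ which vanishes near $0$ and equals $1$ outside the unit ball.

For $s=h$, condition (ii) reads $|\max_P\Lambda_P-\max_\theta\Lambda_\theta|\le Kh^{q_0}[\varphi]$, where $\Lambda_P$ and $\Lambda_\theta$ are linear in $(p,A,\varphi)$. Fix $P$. The function $\Lambda_P-\Lambda_\theta-Kh^{q_0}[\varphi]$ is concave in $(p,A,\varphi)$, and affine and continuous in $\theta\in\Theta$. Its minimum over $\theta$ is nonpositive. By the minimax theorem \cite{Fan}, a single $\theta$ makes it nonpositive for all $(p,A,\varphi)$. Changing signs gives \eqref{jump}, and taking $\varphi=0$ identifies $q$ and $Q$. In the same way every $\theta$ is matched with some $P$. Let $\Pi$ be the set of all matched pairs.
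\end{proof}

Put $\sigma_r=(hr^{-\alpha})^{1/6}$. H\"older's inequality shows that, for any event $\Omega'$,
\begin{equation}\label{sigma}
P(\Omega')\lesssim hr^{-\alpha}\quad\Longrightarrow\quad E_P[|X|^2;\Omega']\lesssim\sigma_r^2 .
\end{equation}
For $\pi\in\Pi$ and $\vartheta\in[0,1]$, define
\begin{gather*}
\cL_\pi f=\int\big(\Delta_\lambda f-\langle D_zf,\lambda\rangle\big)F_\mu(d\lambda)+\langle q,D_yf\rangle+\tfrac12\tr[QD_x^2f],\\
\cA_\pi f=h^{-1}E_P[f(\cdot+\xi)-f],\qquad \cL_\pi^\vartheta=\vartheta\cL_\pi+(1-\vartheta)\cA_\pi .
\end{gather*}
By \eqref{tail}, $E_P[|\xi|^2\wedge|\xi|]\lesssim h$. Hence
\begin{equation}\label{crude}
|\cA_\pi f|+|\cL_\pi f|\lesssim[f]_2 .
\end{equation}

Let $u^\vartheta$ be the viscosity solution of $\partial_tu^\vartheta=\sup_\pi\cL_\pi^\vartheta u^\vartheta$, $u^\vartheta(0)=\phi$, so that $u^1=u$. The triplets of the operators $\cL^\vartheta_\pi$ have bounded drift, diffusion and $\int|\lambda|\wedge|\lambda|^2$. For fixed $h$, the second moments of their jumps smaller than $r$ vanish uniformly as $r\downarrow0$. Under these conditions, \cite[Theorems 2.1 and 2.5]{NN} shows that $u^\vartheta$ exists, is unique and obeys the dynamic programming principle. Moreover, $u^\vartheta(t,w)$ is the supremum of $E[\phi(w+\mathsf X_t)]$ over semimartingales $\mathsf X$ whose differential characteristics take values among these triplets.

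We use two consequences. First, let $\omega\in C_b^{1,2}$ satisfy $(\partial_t-\cL^\vartheta_\pi)\omega\ge-\rho(t)$ on $[0,T]$ for all $\pi$. Then It\^o's formula gives
\begin{equation}\label{verify}
u^\vartheta(T,\cdot)\le\omega(T,\cdot)+\|\phi-\omega(0,\cdot)\|_\infty+\int_0^T\rho(t)\,dt .
\end{equation}
Second, $u^\vartheta(t,\cdot)\in\mathrm{BL}_1$, and by \eqref{crude} $u^\vartheta$ is uniformly $\frac12$-H\"older in time. Mollify it at scale $r\le1$ in space, and at scale $r^2$ forward in time. By dynamic programming with constant characteristics, the resulting function $U$ satisfies
\begin{equation}\label{U}
|U-u^\vartheta|\lesssim r,\quad |DU|\le1,\quad [U]_2\lesssim r^{-1},\quad 0\le g_\pi:=(\partial_t-\cL^\vartheta_\pi)U\lesssim r^{-1}.
\end{equation}

\begin{lemma}\label{poisson}
If $0\le\vartheta\le h$, then $|u_h-u^\vartheta|\lesssim h^{1/4}$ in $[0,1]\times\R^{3d}$.
\end{lemma}

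\begin{proof}
The map $\cT$ is nonexpansive in the supremum norm, and $\partial_tu^0=(\cT u^0-u^0)/h$. For any nonexpansive map, the nonlinear Chernoff inequality (\cite{MO}, \cite[Chapter I]{Br}) states that
\[
\|u^0(t)-\cT^k\phi\|_\infty\le\big((k-t/h)^2+t/h\big)^{1/2}\|\cT\phi-\phi\|_\infty .
\]
Apply it to $\phi$ mollified at scale $r$. By \eqref{crude}, $|u^0-u_h|\lesssim r+h^{1/2}/r$, and we take $r=h^{1/4}$. Finally, \eqref{crude}--\eqref{U}, used in both directions, give $|u^\vartheta-u^0|\lesssim r+\vartheta/r$.
\end{proof}

\subsection{Regularization}

Fix $T\in(0,1]$, $\kappa\in(0,\frac12]$ and $\{\vartheta,\vartheta'\}=\{\kappa,2\kappa\}$. Let $U$ be as in \eqref{U} with $r=h$. Put
\[
\eta=L^{-k_0},\qquad \eps=h^\Gamma/\eta ,
\]
where $k_0\ge0$ is chosen at the end. The implied constants will not depend on $k_0$. We define a probability measure $\fm$ on scales $\ell$, a width $\vs=\vs_\ell(t)$, and a function $M^0(t)$ as follows.
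\begin{itemize}
\item In Case 1, let $R=R(t)=(\eps^\alpha+\eta\kappa\,t(T-t)/T)^{1/\alpha}\in[\eps,1]$, and
\[
\fm(d\ell)=\eps\ell^{-2}\mathbf 1_{[\eps,1]}\,d\ell+\eps\,\delta_{\{1\}}(d\ell),\qquad \vs=\sqrt{\ell R},\qquad M^0=R^{-\alpha}.
\]
\item In Case 2, let $\fm$ be the unit mass at $\eps$, $\vs=\eps$ and $M^0=1$.
\end{itemize}
Let $\cG_\ell$ be Gaussian convolution with standard deviation $\ell$ in $x,y$ and $\vs$ in $z$. Set
\[
v^\ell=\cG_\ell U,\qquad \sD=L^{-1}(\ell D_x,\ell D_y,\vs D_z).
\]
For bounded $g$ and multi-indices with $|\gamma|\le2L$,
\begin{equation}\label{gauss}
\begin{aligned}
\|\sD^\gamma\cG_\ell g\|_\infty&\le(2/L)^{|\gamma|/2}\|g\|_\infty,\\
|\sD^\gamma\cG_\ell g|&\le\cG_\ell g+h^{10}\|g\|_\infty\qquad\text{if }g\ge0 .
\end{aligned}
\end{equation}
Indeed, $\sD^\gamma$ multiplies the standard Gaussian kernel by $\pm L^{-|\gamma|}\mathrm{He}_\gamma$. The Hermite polynomial $\mathrm{He}_\gamma$ has Gaussian $L^2$ norm $\sqrt{\gamma!}$, which gives the first bound. Also $|\mathrm{He}_\gamma(w)|\le(|w|+\sqrt{|\gamma|})^{|\gamma|}\le L^{|\gamma|}$ for $|w|\le L/2$. By Cauchy--Schwarz, the region $|w|>L/2$ contributes at most $e^{-cL^2}\|g\|_\infty$.

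By a \emph{jet} at scale $\ell$ we mean one of the functions
\[
J_\gamma^\ell=\ell^{-1}\sD^\gamma v^\ell,\qquad 1\le|\gamma|\le L+5,
\]
except that in Case 1 the function $\ell^{-1}\sD_zv^\ell$ is not counted as a jet. By \eqref{gauss} and $|DU|\le1$:
\begin{itemize}
\item every jet is bounded by $1/h$;
\item a jet is bounded by $1$ if it contains an $x$- or $y$-derivative, or if $\vs\le\ell$;
\item jets of order greater than $L$, and their first three spatial derivatives, are $O(h^{10})$.
\end{itemize}

Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(r)=(h^2+r^2)^{-1/2}$. For every jet $J$ we have $|\psi'(J)|\lesssim L$ and
\begin{equation}\label{diss}
\begin{aligned}
\cD[J]&:=\cL_\pi\psi(J)-\psi'(J)\cL_\pi J\\
&\ge\frac12\int\frac{|\Delta_\lambda J|^2}{h+|J|+|\Delta_\lambda J|}F_\mu(d\lambda)+\frac{\langle QD_xJ,D_xJ\rangle}{2(h+|J|)} .
\end{aligned}
\end{equation}
Let $\sum_J$ denote the sum over the jets at scale $\ell$ of order at most $L$, and put
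\[
M_\ell=M^0+\sum_J\cD[J],\qquad \bar M=\int M_\ell\,\frac\ell\eps\,\fm(d\ell).
\]
These are functions of $(t,w,\pi)$, and both are at least $1$. Jets of order greater than $L$ have $\cD[J]\le1$. Hence $\cD[J]\le M_\ell$ for \emph{every} jet at scale $\ell$.

\subsection{Consistency estimates}

Throughout this subsection $(t,w,\pi)$ is fixed, and $f=\sD^\gamma v^\ell$ with $0\le|\gamma|\le L+1$. Note that $\|Df\|_\infty\le1$ and $\|D^jf\|_\infty\lessapprox\eps^{1-j}$ for $j=2,3$. The dependence between $X$ and $Z$ enters through
\[
\cC(f)=h^{-1}E_P\big|\langle a,\Delta_bD_xf\rangle\big| .
\]

\begin{lemma}\label{reduce}
We have
\[
|(\cA_\pi-\cL_\pi)f|\lessapprox h^\Gamma+h^{q_0}[f(x,y,z+\cdot)]+\cC(f)+\sum_i\cC(\sD_{x_i}f).
\]
For every $B>0$, the contribution of $\{|b|>B\}$ to $\cC(f)$ is $\lessapprox\sigma_BM_\ell^{1/2}$.
\end{lemma}

\begin{proof}
Move first in $z$, then in $x$, then in $y$. Taylor's formula gives
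\begin{align*}
f(w+\xi)-f(w)={}&\Delta_bf+\langle a,D_xf\rangle+\tfrac12\langle a,D_x^2f\,a\rangle+h\langle Y,D_yf\rangle\\
&+\langle a,\Delta_bD_xf\rangle+\tfrac12\langle a,\Delta_bD_x^2f\,a\rangle+\mathcal R,
\end{align*}
with $|\mathcal R|\lessapprox|a|^3\eps^{-2}+h|Y|(1\wedge|\xi|)\eps^{-1}$. Thus $h^{-1}E_P|\mathcal R|\lessapprox h^{1/2}\eps^{-2}\le h^\Gamma$, since $\Gamma\le\frac16$. The first line is handled by Lemma \ref{match}. The term $\langle a,\Delta_bD_x^2f\,a\rangle$ is $\lessapprox|a|^3\eps^{-2}$ in absolute value when $|a|>\eps$. Otherwise it is bounded by $L\sum_i|\langle a,\Delta_bD_x\sD_{x_i}f\rangle|$. This proves the first claim.

For the second, let $\varphi(\lambda)=|\Delta_\lambda D_xf|^2$, so that $[\varphi]\lessapprox\vs^{-2}$. The components of $D_xf/L$ are jets bounded by $1$, so \eqref{diss} gives $\int\varphi\,dF_\mu\lessapprox M_\ell$. In both cases $h^{q_0}\vs^{-2}\le M^0$. Hence \eqref{jump} yields $h^{-1}E_P\varphi(b)\lessapprox M_\ell$. Now apply Cauchy--Schwarz and \eqref{sigma}.
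\end{proof}

The next lemma contains the gain of regularity in dimension one. Put
\[
\nu=\frac{2-\alpha}{2(2+\alpha)}\in\Big(0,\frac16\Big).
\]

\begin{lemma}\label{gain}
In Case 1:
\begin{description}
\item[(i)] $|J|\lesssim R^\alpha M_\ell$ for every jet at scale $\ell$;
\item[(ii)] $[f(x,y,z+\cdot)]_1\lessapprox M_\ell$;
\item[(iii)] if $Q>0$, then $|\Delta_\lambda f_x|\lessapprox|\lambda|\,Q^{-\nu/2}\bar M+|\lambda|^{1+\alpha}\vs^{-1}M_\ell$ for all $\lambda$.
\end{description}
\end{lemma}

\begin{proof}
Write $M=M_\ell$, and recall that $R^\alpha M\ge1$. On $[-B,B]$ the density of $F_\mu$ is at least $K^{-1}B^{-1-\alpha}$. If $I$ denotes the integrand in \eqref{diss}, then $|\Delta_\lambda J|\lesssim\sqrt{I|J|}+I+h$. Hence, for every jet $J$ and every $B>0$,
\begin{equation}\label{osc}
\frac1B\int_{-B}^B|\Delta_\lambda J|\,d\lambda\lesssim\sqrt{B^\alpha M|J|}+B^\alpha M+h .
\end{equation}
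Suppose that $J=\sD_zV$. Then $\frac\vs L\Delta_\lambda V=\lambda J+\int_0^\lambda\Delta_rJ\,dr$. By \eqref{osc} and Young's inequality,
\begin{align}
|J|&\lesssim\frac\vs{B^2}\int_{B/2}^B|\Delta_\lambda V|\,d\lambda+B^\alpha M+h,\label{down}\\
|\Delta_\lambda V|&\lessapprox\frac{|\lambda|}\vs\big(|J|+|\lambda|^\alpha M+h\big).\label{up}
\end{align}

(i) Only the jets $\ell^{-1}\sD_z^jv^\ell$ with $j\ge2$ need an argument. For these $\|V\|_\infty\le\vs/\ell$, and \eqref{down} with $B=R$ gives $|J|\lesssim1+R^\alpha M$.

(ii) Take $V=\ell^{-1}\sD_zf$ in \eqref{up} and use (i). This gives $|\Delta_\lambda f_z|\lessapprox|\lambda|R^{\alpha-1}M\le|\lambda|M$ for $|\lambda|\le R$. For $|\lambda|>R$ we have $|\Delta_\lambda f_z|\le2\le2(|\lambda|\wedge1)M$.

(iii) We first show that, for any jet $V$ of order at most $L+4$ and any $k$ with $\ell\lesssim k\le1$,
\begin{equation}\label{claim}
|V|\lesssim kR^{\alpha/2}M\quad\Longrightarrow\quad|V_z|\lessapprox(k/\ell)^\nu M .
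\end{equation}
Take $B=(\ell\sqrt k)^{1/(2+\alpha)}R^{1/2}$. Then $B\gtrsim\vs$, because $k\gtrsim\ell$ and $\alpha>1$. Apply \eqref{osc} to $V$, insert the result in \eqref{down}, and use $k^{1/2}\le k^{1/4}$:
\begin{align*}
|V_z|&\lessapprox M\big(B^{\alpha/2-1}k^{1/4}R^{\alpha/4}+B^\alpha\vs^{-1}\big)+1\\
&=2M\ell^{-\nu}k^{1/4-\nu/2}R^{(\alpha-1)/2}+1 .
\end{align*}
Since $\frac14-\frac\nu2\ge\nu$, this proves \eqref{claim}.

Now let $V=\sD_xJ$ for a jet $J$ of order at most $L+3$. Then $|V|\le1\le R^{\alpha/2}M$. By \eqref{diss} and (i), also $|V|\lesssim\ell Q^{-1/2}R^{\alpha/2}M$. So \eqref{claim} applies with $k=\min\{1,\ell Q^{-1/2}\}$, and gives
\begin{equation}\label{xz}
|\partial_z\sD_xJ|\lessapprox Q^{-\nu/2}M_\ell .
\end{equation}
The heat equation for the Gaussian kernel reads
\[
\partial_\ell v^\ell=L^2\ell^{-1}\big(\sD_x^2+\sD_y^2+\tfrac12\sD_z^2\big)v^\ell ,
\]
and the right-hand side is a combination of three jets. Apply $\partial_x\partial_z\sD^\gamma$ to the identity $v^\ell=v^1-\int_\ell^1\partial_{\ell'}v^{\ell'}d\ell'$. The operator $\sD^\gamma$ at scale $\ell$ is a multiple, by a factor at most $1$, of the same operator at any larger scale. Use \eqref{xz} at scale $\ell'$ under the integral, and \eqref{claim} with $k=1$ at scale $1$. Since $Q\le K$,
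\[
|f_{xz}|\lessapprox M_1+Q^{-\nu/2}\int_\ell^1M_{\ell'}\frac{d\ell'}{\ell'}\lesssim Q^{-\nu/2}\bar M .
\]
Finally apply \eqref{up} to $V=f_x/L$.
\end{proof}

\begin{lemma}\label{cons}
In both cases, $|(\cA_\pi-\cL_\pi)\sD^\gamma v^\ell|\lessapprox h^\Gamma(M_\ell+\bar M)$ for $0\le|\gamma|\le L$.
\end{lemma}

\begin{proof}
The term $h^{q_0}[f(x,y,z+\cdot)]$ of Lemma \ref{reduce} is controlled by Lemma \ref{gain}(ii) in Case 1. In Case 2 it is $\lessapprox h^{q_0}/\eps\le h^\Gamma$. It remains to bound $\cC(f)$ for $|\gamma|\le L+1$.

Given $B\in[h^{1/\alpha},1]$, split $\{|b|\le B\}$ dyadically into $O(L)$ events $\Omega_r$, with $h^{1/\alpha}\le r\le B$, such that $|b|\le r$ on $\Omega_r$ and $P(\Omega_r)\lesssim hr^{-\alpha}$. The matrix $Q_r=E_P[XX^\top;\Omega_r]$ satisfies $Q_r\le Q$ and $|Q_r|\lesssim\sigma_r^2$.

\emph{Case 1.} We may assume $Q>0$, since otherwise $a=0$. Let $B_1=h^{1/(7\alpha+12)}$ and $B=B_1R$. Then
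\[
\sigma_{B_1}=B_1^{2+\alpha}\le h^\Gamma\le\eps .
\]
By Lemma \ref{reduce}, the event $\{|b|>B\}$ contributes $\lessapprox\sigma_{B_1}R^{-\alpha/6}M_\ell^{1/2}\le h^\Gamma M_\ell$. Next, $h^{-1}E_P[|a|;\Omega_r]\lesssim Q_r^{1/2}r^{-\alpha/2}$. So by Lemma \ref{gain}(iii), $\Omega_r$ contributes
\[
\lessapprox\sigma_r^{1-\nu}r^{1-\alpha/2}\,\bar M+\sigma_rr^{1+\alpha/2}(\eps R)^{-1/2}M_\ell .
\]
The first coefficient is monotone in $r$. It equals $h^{(2-\alpha)/(2\alpha)}$ at $r=h^{1/\alpha}$ and $\sigma_{B_1}$ at $r=B_1$, so it is at most $h^\Gamma$. The second coefficient increases with $r$. At $r=B$ it equals $\sigma_{B_1}(B_1^{2+\alpha}/\eps)^{1/2}R^{1/2+\alpha/3}\le h^\Gamma$.

\emph{Case 2.} Here $\bar M=M_\eps=:M$, $v:=v^\eps$, and all jets are bounded by $1$. Let $B=c_d\eps/L$, with $c_d>0$ small. The event $\{|b|>B\}$ contributes $\lessapprox\sigma_\eps M$, and $\sigma_\eps\le h^\Gamma$ because $\Gamma\le1/(\alpha+6)$.

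For $|\gamma'|\le L+1$ let $H_{\gamma'}$ be the matrix $D_xD_z\sD^{\gamma'}v(w)$. For unit vectors $e,e'$ consider the vector
\[
\mathbf V(r)=\big(\langle e',D_x\sD^{\gamma'}v(x,y,z+re)\rangle\big)_{|\gamma'|\le L+1}.
\]
Differentiation in $r$ shifts the index $\gamma'$, and the top-order terms are negligible. Hence $|\mathbf V''|\le CL\eps^{-1}|\mathbf V'|+h$. By Gronwall's inequality,
\begin{equation}\label{gron}
|\mathbf V(r)-\mathbf V(0)-r\mathbf V'(0)|\le\tfrac r2\big(|\mathbf V'(0)|+h\big),\qquad 0\le r\le B .
\end{equation}
In particular, for $|b|\le B$,
\[
|\langle a,\Delta_bD_xf\rangle|\le2\sum_{\gamma'}|\langle a,H_{\gamma'}b\rangle|+h|a||b| .
\]
The last term contributes $O(h^{1/2})$, so it suffices to treat one matrix $H=H_{\gamma'}$.

Put $\Sigma=\int_See^\top\mu(de)$. We have
\begin{equation}\label{traces}
\tr[H\Sigma H^\top]\lessapprox\eps^{\alpha-2}M,\qquad \tr[QHH^\top]\lessapprox M .
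\end{equation}
The first bound follows from the jump term of \eqref{diss} and the lower bound on $|\mathbf V(r)-\mathbf V(0)|$ in \eqref{gron}. The second follows from the diffusion term of \eqref{diss}, applied to the jets $L^{-1}\partial_{z_j}\sD^{\gamma'}v$.

Testing \eqref{jump} with $\langle e,\lambda\rangle^2\chi(\lambda/r)$, where $\chi$ is a cutoff equal to $1$ on the unit ball, gives
\[
\Sigma_r:=h^{-1}E_P[bb^\top;\Omega_r]\le C\big(r^{2-\alpha}\Sigma+h^{q_0}I_d\big).
\]
On $\Omega_r$ write $a=Q_r^{1/2}a'$ and $b=\Sigma_r^{1/2}b'$, where $E_P[|a'|^2;\Omega_r]$ and $E_P[|b'|^2;\Omega_r]$ are at most $dh$. Cauchy--Schwarz and \eqref{traces} yield
\begin{align*}
h^{-1}E_P[|\langle a,Hb\rangle|;\Omega_r]&\le d\,\big(\tr[Q_rH\Sigma_rH^\top]\big)^{1/2}\\
&\lessapprox\Big(r^{1-\alpha/2}\min\{1,\sigma_r\eps^{\alpha/2-1}\}+h^{q_0/2}\Big)M .
\end{align*}
If $\alpha\le\frac32$, then $r^{1-\alpha/2}\sigma_r$ is nondecreasing, so the first term in the bracket is at most $\sigma_\eps\le h^\Gamma$. If $\alpha>\frac32$, use $\min\{1,s\}\le s^{3(2-\alpha)/\alpha}$. This bounds that term by
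\[
h^{\frac{2-\alpha}{2\alpha}}\,\eps^{-\frac{3(2-\alpha)^2}{2\alpha}}\le h^\Gamma,
\]
by the definition of $\Gamma_2$.
\end{proof}

\subsection{Error bounds for the approximation scheme}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=L^{-3d-2}$, so that $c\sum_J|\psi'(J)|\le1$ for small $h$. Define
\[
\omega=\int\Big(v^\ell-c\,\ell\sum_J\psi(J)\Big)\fm(d\ell),\qquad \mathcal H=\partial_t-\cL^{\vartheta'}_\pi .
\]
Let $f=\sD^\gamma v^\ell$ be either $v^\ell$ or $\ell J$, with $J$ a jet of order at most $L$. All the operators involved are translation invariant, so
\[
\mathcal Hf=\sD^\gamma\cG_\ell g_\pi\pm\kappa(\cA_\pi-\cL_\pi)f+\frac{\dot\vs}\vs\big(\gamma_zf+L^2\sD_z^2f\big).
\]
Here $\gamma_z$ is the number of $z$-derivatives, and the last term is absent in Case 2. In Case 1 we have $|\dot\vs/\vs|\le\eta\kappa R^{-\alpha}$. Lemma \ref{gain}(i), Lemma \ref{cons} and $h^\Gamma=\eta\eps$ therefore give
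\[
|\mathcal Hf-\sD^\gamma\cG_\ell g_\pi|\lessapprox\eta\kappa\,(\ell M_\ell+\eps\bar M).
\]
By convexity, $\cA_\pi\psi(J)\ge\psi'(J)\cA_\pi J$. As $\vartheta'\ge\kappa$, it follows that
\[
\mathcal H\psi(J)\le\psi'(J)\mathcal HJ-\kappa\cD[J].
\]
By \eqref{gauss}, \eqref{U} and the choice of $c$, the terms containing $g_\pi$ contribute at least $-h$ to $\mathcal H\omega$. Also $\int\ell\,\fm(d\ell)\lesssim\eps L$. Altogether,
\[
\mathcal H\omega\ge\kappa\eps\,(c-CL^C\eta)\,\bar M-CL\kappa\eps M^0-h .
\]
Choose $k_0$ so large that $CL^C\eta\le c$. Then $\mathcal H\omega\ge-CL\kappa\eps M^0(t)-h$ for every $\pi$. In both cases $\int_0^T\kappa M^0dt\lesssim L/\eta$.

At $t=0$ and $t=T$ we have $\vs\le\ell$. At these times all jets are bounded by $1$ and $|v^\ell-U|\lesssim\ell$, so $|\omega-u^\vartheta|\lesssim\eps L$. Now \eqref{verify} gives
\[
u^{\vartheta'}(T,\cdot)-u^\vartheta(T,\cdot)\lesssim L^2\eps/\eta=L^{2k_0+2}h^\Gamma .
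\]
This holds for both orderings of $\{\kappa,2\kappa\}$. Sum over $\kappa=2^{-j}$ for $1\le j\le2L$. Since $2^{-2L}\le h$, Lemma \ref{poisson} completes the proof.
\end{proof}

\section{Examples}

In this section $d=1$, and $F_k$ has density $k_\pm|\lambda|^{-1-\alpha}$ on $\{\pm\lambda>0\}$.

\subsection{Laws in the domain of normal attraction}\label{tails}

Let $\hE=\sup_PE_P$, over any family of laws for which $E_PX=E_PZ=0$ and $E_P[|X|^3+Y^2]$ is bounded. Suppose that
\[
P(\pm Z>r)=\big(k_\pm/\alpha+\beta_\pm(r)\big)r^{-\alpha},\qquad r>0,
\]
with $k=k(P)$ in a compact subset of $(0,\infty)^2$. Suppose also that, uniformly in $P$,
\begin{equation}\label{H2}
\int_0^\infty|\beta_\pm(n^{1/\alpha}\lambda)|\,(\lambda\wedge1)\lambda^{-\alpha}d\lambda\le Cn^{-q_0},\qquad n\ge1 .
\end{equation}
These are the integral conditions in (H2) of \cite{JHL}. A change of variables extends them from integer to real $n$.

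Integration by parts gives
\begin{multline*}
s^{-1}E_P[\varphi(s^{1/\alpha}Z)-\varphi(0)]-\int\delta_\lambda\varphi(0)F_k(d\lambda)\\
=\sum_\pm\pm\int_0^\infty\big(\varphi'(\pm\lambda)-\varphi'(0)\big)\beta_\pm(s^{-1/\alpha}\lambda)\lambda^{-\alpha}d\lambda
=O\big(s^{q_0}[\varphi]_1\big).
\end{multline*}
As in Lemma \ref{match}, this implies $P(|Z|>r)\le Cr^{-\alpha}$. Hence Assumption \ref{A1} holds with $\Theta=\{(F_{k(P)},E_PY,E_PX^2)\}$. For $\Pi$ we may take the closure of the set of these natural pairs.

If the law of $Z$ coincides with $F_k$ outside a fixed bounded interval, then \eqref{H2} holds for every $q_0\le\frac{2-\alpha}\alpha$. Centred laws of this kind exist: take the interval large and put the remaining mass at a suitable point.

\begin{remark}\label{indep}
Suppose that $X$ and $Z$ are independent under each $P$, as in \cite[Section 4]{JHL}. In the proof of Lemma \ref{reduce}, the term $a\Delta_bf_x$ then has mean zero, and $h^{-1}E_P|a^2\Delta_bf_{xx}|\lessapprox h^{1/\alpha}\eps^{-2}$. So the terms $\cC$ are not needed. The rest of the proof uses only $\Gamma\le\frac16$ and $\Gamma\le q_0$. Thus Theorem \ref{main} holds with $\Gamma=\min\{\frac16,q_0\}$. This applies in particular to each of the three marginal limit theorems.
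\end{remark}

\subsection{Proof of Theorem \ref{sharp}}

Let $h=1/n$. We give one example for each term of $\Gamma_1$, to be used when that term is the smallest.

\medskip\noindent\textbf{The term $q_0$.} Here $\beta:=\alpha(1+q_0)<2$. Take a single law with $X=Y=0$ and $Z$ symmetric, with density $|z|^{-1-\alpha}+|z|^{-1-\beta}$ outside a bounded interval. Then \eqref{H2} holds, and
\[
E\cos b=1-c_1n^{-1}-c_2n^{-1-q_0}+O(n^{-2/\alpha}),\qquad c_1,c_2>0 .
\]
For $\phi=\cos z$, the error is $|(E\cos b)^n-e^{-c_1}|\asymp n^{-q_0}$.

\medskip\noindent\textbf{The term $\frac{2-\alpha}{2\alpha}$.} Take a single law with $Z$ symmetric Pareto of index $\alpha$, $X=\operatorname{sgn}Z$ and $Y=0$. For $\phi=\sin x\sin z$ we have $u(1,0)=0$. The numbers $m_\pm=E\cos(a\pm b)$ are $1-O(1/n)$, and
\[
m_--m_+=2\sin(n^{-1/2})\,E\sin|b|\asymp n^{-1/2-1/\alpha}.
\]
Therefore $u_h(1,0)=\frac12(m_-^n-m_+^n)\asymp n^{-(2-\alpha)/(2\alpha)}$.

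\medskip\noindent\textbf{The term $\frac{\alpha+2}{7\alpha+12}$.} Put
\[
N=\lceil n^{1/(7\alpha+12)}\rceil,\qquad \sigma=N^{-2-\alpha}\asymp n^{-\Gamma_1}.
\]
Since this term is the smallest, $h^{(2-\alpha)/\alpha}=O(\sigma^2)$. We construct laws $P_p$ indexed by an angle $p$. The test function will penalize every choice of $p$ other than the current value of $z$.

\emph{Step 1: the model.} The map
\[
k\mapsto\int(e^{i\lambda}-1-i\lambda)F_k(d\lambda)=c_\alpha\big(k_+e^{-i\pi\alpha/2}+k_-e^{i\pi\alpha/2}\big),\qquad c_\alpha>0,
\]
is a linear bijection from $\R^2$ onto $\mathbb C$. It takes the value $-1$ at a point with $k_+=k_->0$. So for a small fixed $\varrho>0$ there are $k(p)$, in a compact subset of $(0,\infty)^2$, at which it equals $-1+\varrho e^{-ip}$. Write $F_p=F_{k(p)}$ and
\[
g(p,\theta)=\cos\theta-\varrho\cos(\theta-p).
\]
By scaling, the jump operator of $F_p$ sends $\cos(jz)$ to $-j^\alpha g(p,jz)$ for $j>0$.

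The functions $1,\cos,\sin$ are linearly independent on $[1,2]$. Hence there are uniformly bounded functions $\zeta_p$, supported in $[1,2]$ and continuous in $p$, such that
\begin{equation}\label{zeta}
\int\zeta_p\,dF_p=0,\qquad\int\zeta_p(\lambda)\cos(Np+\lambda)F_p(d\lambda)=c_0,\qquad\int\zeta_p^2\,dF_p=1,
\end{equation}
with $c_0>0$ independent of $p$ and $N$. Indeed, for small $c_0$ solve the first two equations in the span of the three functions. Then add a multiple of a fixed bounded function orthogonal to that span.

Under $P_p$, let $Z$ be centred, with law $F_p$ outside a fixed bounded interval. Define $Y$ and $X=h^{-1/2}a$ by
\[
Y=g(p,Np),\qquad a=\sigma N^{-\alpha/2}\zeta_p(Nb).
\]
For large $n$, the law of $Nb$ on $[1,2]$ is $hN^\alpha F_p$. Thus $EX=0$, $EX^2=\sigma^2$, and
\[
E|X|^3\le C\sigma^3(hN^\alpha)^{-1/2}\le C .
\]
By Section \ref{tails}, Assumption \ref{A1} holds with $K$ independent of $n$. Denote the associated operators by $\cL_p$ and $\cA_p$.

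\emph{Step 2: an upper bound for $u$.} For a small constant $\tau\in(0,1)$, put
\begin{gather*}
W=\tau\big(N^{\alpha/2}y+N^{-\alpha/2}\cos Nz\big),\\
\Psi_1=\sin(x/\sigma)\sin W,\qquad \Psi_2=\cos(x/\sigma)\cos W,\\
\omega_0=e^{-t}\cos z+\varrho(1-e^{-t}),\qquad \overline\omega=\omega_0+\sigma e^{-t/2}\Psi_1 .
\end{gather*}
Take $\phi=\overline\omega(0,\cdot)$; then $\phi/3\in\mathrm{BL}_1$. The constants below do not depend on $\tau$ or $n$.

Let $r$ be the distance from $z-p$ to $2\pi\mathbb Z$. Then
\begin{equation}\label{penalty}
(\partial_t-\cL_p)\omega_0=\varrho e^{-t}\big(1-\cos(z-p)\big)\ge c_1r^2 .
\end{equation}
Moreover,
\[
\cL_pW=\tau N^{\alpha/2}\big(g(p,Np)-g(p,Nz)\big)=O(\tau\sigma^{-1/2}r),
\]
and $\int|\Delta_\lambda W|^2F_p(d\lambda)=O(\tau^2)$. Consequently
\begin{equation}\label{LPsi}
\cL_p\Psi_i=-\tfrac12\Psi_i+O(\tau\sigma^{-1/2}r+\tau^2),\qquad i=1,2 .
\end{equation}
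For every $p$ we obtain
\[
(\partial_t-\cL_p)\overline\omega\ge c_1r^2-C\tau\sigma^{1/2}r-C\tau^2\sigma\ge-C'\tau^2\sigma .
\]
Since $\Psi_1(0)=0$, \eqref{verify} gives
\begin{equation}\label{upper}
u(1,0)\le\omega_0(1,0)+C'\tau^2\sigma .
\end{equation}

\emph{Step 3: a lower bound for $u_h$.} At each point choose $p=z$ modulo $2\pi$. Let $f$ be $\sin$ or $\cos$. By Taylor's formula and \eqref{jump}, uniformly in the point,
\begin{align*}
(\cA_p-\cL_p)f(x/\sigma)&=O(N^{-\alpha/2})=o(1),\\
(\cA_p-\cL_p)f(W)&=O\big(h^{(2-\alpha)/\alpha}N^2+hN^\alpha+h^{1/\alpha}N\big)=o(1),\\
(\cA_p-\cL_p)\omega_0&=O\big(h^{(2-\alpha)/\alpha}\big)=o(\sigma).
\end{align*}
On the product $f(x/\sigma)f(W)$, the operator $\cL_p$ obeys the Leibniz rule exactly. The operator $\cA_p$ has one more term, namely $h^{-1}$ times the expected product of the increments of the two factors. That product vanishes unless $\lambda=Nb\in[1,2]$. In that case $x/\sigma$ and $W$ change by
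\[
N^{-\alpha/2}\zeta_p(\lambda)\quad\text{and}\quad\tau N^{-\alpha/2}\big(\cos(Np+\lambda)-\cos Np+O(hN^\alpha)\big).
\]
By \eqref{zeta}, the additional term is $c_0\tau f'(x/\sigma)f'(W)+o(1)$. With \eqref{LPsi} for $r=0$, this gives
\[
\cA_p\Psi_i=-\tfrac12\Psi_i+c_0\tau\Psi_{3-i}+O(\tau^2)+o(1).
\]
The left-hand side of \eqref{penalty} vanishes for $p=z$. So the function $\underline\omega=\overline\omega+c_0\tau\sigma te^{-t/2}\Psi_2$ satisfies $\underline\omega(0,\cdot)=\phi$ and
\[
\partial_t\underline\omega-\sup_p\cA_p\underline\omega\le C\tau^2\sigma+o(\sigma).
\]
As $\cT$ is monotone and nonexpansive, the equation $\partial_tu^0=(\cT u^0-u^0)/h$ has a comparison principle. Since $\Psi_2(0)\to1$, we get
\[
u^0(1,0)\ge\omega_0(1,0)+\sigma\big(c_0e^{-1/2}\tau-C\tau^2-o(1)\big).
\]
By Lemma \ref{poisson}, $|u_h-u^0|=O(h^{1/4})=o(\sigma)$. Subtract \eqref{upper} and fix $\tau$ small. Then $u_h(1,0)-u(1,0)\ge c\sigma$ for all large $n$. Replacing $\phi$ by $\phi/3$ completes the proof.\ \rule{0.5em}{0.5em}

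\section{Conclusion}

For scalar components with two-sided jumps, the worst-case exponent in the universal robust limit theorem is $\Gamma_1$, for all $\alpha$ and all admissible $q_0$. Its first two terms both come from the dependence between $X$ and $Z$.

Three questions are not settled here. We do not know whether the logarithmic factor is needed. The last example varies with $n$, within a class with fixed constants, and we do not know whether a single model attains the same exponent. Finally, our examples embed in every dimension, so the optimal exponent under Assumption \ref{A2} lies between $\Gamma_2$ and $\Gamma_1$, but its exact value remains open.

\begin{thebibliography}{99}
\bibitem{BM} E. Bayraktar and A. Munk, An $\alpha$-stable limit theorem under sublinear expectation, Bernoulli 22 (2016).
\bibitem{BJKL} J. Blessing, L. Jiang, M. Kupper and G. Liang, Convergence rates for Chernoff-type approximations of convex monotone semigroups, arXiv:2310.09830.
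\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci, The Bernstein technique for integro-differential equations, Arch. Ration. Mech. Anal. 243 (2022).
\bibitem{Ev} L. C. Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953).
\bibitem{HJL} M. Hu, L. Jiang and G. Liang, On the rate of convergence for an $\alpha$-stable central limit theorem under sublinear expectation, arXiv:2107.11076.
\bibitem{HJLP} M. Hu, L. Jiang, G. Liang and S. Peng, A universal robust limit theorem for nonlinear L\'evy processes under sublinear expectation, arXiv:2205.00203.
\bibitem{HL} S. Huang and G. Liang, A monotone scheme for $G$-equations with application to the explicit convergence rate of robust central limit theorem, arXiv:1904.07184.
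\bibitem{J} L. Jiang, Error estimates for the robust $\alpha$-stable central limit theorem under sublinear expectation by discrete approximation method, arXiv:2310.02134.
\bibitem{JHL} L. Jiang, M. Hu and G. Liang, Probabilistic approximation of fully nonlinear second-order PIDEs with convergence rates for the universal robust limit theorem, arXiv:2506.18374.
\bibitem{Kr97} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations, Algebra i Analiz 9 (1997).
\bibitem{Kr20} N. V. Krylov, On Shige Peng's central limit theorem, Stochastic Process. Appl. 130 (2020), 1426--1434.
\bibitem{MO} I. Miyadera and S. Oharu, Approximation of semi-groups of nonlinear operators, T\^ohoku Math. J. 22 (1970), 24--47.
\bibitem{NN} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their characteristics, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Peng} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.
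\bibitem{Song} Y. Song, A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem, arXiv:2610.15419.
\end{thebibliography}

\end{document}
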